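\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Dong--Pavlovi\'c criterion]
{A direct proof of the Dong--Pavlovi\'c criterion for the
quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that weak solutions of the dissipative
quasi-geostrophic equation in the critical class $L^r_tB^\alpha_{p,\infty}$
are smooth. A single estimate for the dyadic blocks of the weak solution
yields all derivatives at once.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short, self-contained proof of a theorem of Dong and
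Pavlovi\'c \cite{DP1} on the equation
\begin{equation}\label{qg}
\theta_t+u\cdot\nabla\theta+\Lambda^\gamma\theta=0,\qquad
u=\mathcal R^\perp\theta=(-\mathcal R_2\theta,\mathcal R_1\theta),
\qquad x\in\bR^2,\ t>0.
\end{equation}
Here $\theta$ is real valued, $\Lambda=(-\Delta)^{1/2}$, and
$\mathcal R_1,\mathcal R_2$ are the Riesz transforms, so that $\dv u=0$.

Resnick \cite{Re} constructed global weak solutions of \eqref{qg}. Global
regularity was proved by Constantin and Wu \cite{CW99} for $\gamma>1$, and by
Caffarelli and Vasseur \cite{CV} and Kiselev, Nazarov and Volberg \cite{KNV}
for $\gamma=1$. For $\gamma<1$, Constantin and Wu \cite{CW08} showed that a
Leray--Hopf solution is smooth if it lies in $L^\infty_tC^\sigma_x$ with
$\sigma>1-\gamma$. Dong and Pavlovi\'c reached the exponents dictated by
scaling: for $0<\gamma\le1$ and $2\le p,r<\infty$, every weak solution in
\begin{equation}\label{class}
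L^r((0,T);B^\alpha_{p,\infty}),\qquad
\alpha=\frac2p+1-\gamma+\frac\gamma r,
\end{equation}
is smooth on $(0,T]\times\bR^2$. Their proof constructs local solutions in
Besov spaces, invokes smoothing theorems for them, proves uniqueness in the
class \eqref{class}, and concludes with a lower bound on the blowup rate.

The same authors later obtained a criterion in H\"older spaces \cite{DP2}.
For $\gamma<1$, Dai \cite{Dai} weakened the integrability condition further.
She proves an a priori estimate for solutions that are regular before time
$T$, and then applies the theorem of \cite{CW08}. Xu, Ha, Li and Wang
\cite{XHLW} prove an $H^2$ a priori estimate under a critical H\"older
condition, for $\gamma<1$, $r>2$ and $H^2$ data. A related linear theory is
due to Silvestre \cite{Si}.

We work with the given weak solution throughout. We show that its $j$-th
dyadic block is bounded by a small multiple of the blocks of index at least
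$j-3$, at the price of discarding a time interval of length $h$. The multiple
tends to zero when $h\to0$ and $2^{\gamma j}h\to\infty$. Iterating with
summable values of $h$, we find that the blocks decay faster than every power
of the frequency. The proof uses no existence or uniqueness theorem, no
paraproduct calculus, and no earlier regularity result for \eqref{qg}.

The closest earlier argument that we know is that of Constantin and Wu
\cite{CW08}, from which we take the $L^p$ differential inequality for a
single block. Their bootstrap gains a fixed number of derivatives at each
step, and this number is zero at critical scaling. What we add is the
iteration just described, in which each step gains a small constant instead.
Smallness of a critical norm on short intervals is a standard device, used
for uniqueness in \cite{DP1}, and shrinking time intervals are familiar from
De Giorgi--Moser iteration. The sources of our two lemmas are given in
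Section \ref{prelim}, where both are proved.

\subsection*{Organization of the paper}
Section \ref{prelim} contains the notation and the two lemmas. The main
estimate and the theorem are stated in Section \ref{results} and proved in
Section \ref{proofs}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Notation and spaces}
Throughout, $0<\gamma\le1$ and $2\le p<\infty$. We write $\|\cdot\|_p$ for
the norm of $L^p(\bR^2)$, $[f]_\beta$ for the H\"older seminorm, and
$\|f\|_{C^\beta}=\|f\|_\infty+[f]_\beta$. The positive constants $c$ and $C$
depend only on the exponents unless a subscript indicates otherwise.

The only property of a weak solution that we use is the weak formulation of
\cite{DP1} for test functions independent of time: for every Schwartz
function $\varphi$ and $0\le t_1<t_2\le T$,
\begin{equation}\label{weak}
\int_{\bR^2}\big(\theta(t_2)-\theta(t_1)\big)\varphi\,dx
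=\int_{t_1}^{t_2}\!\!\int_{\bR^2}
\big(\theta u\cdot\nabla\varphi-\theta\Lambda^\gamma\varphi\big)\,dx\,dt .
\end{equation}
No energy inequality is assumed.

Fix a real radial Schwartz function $\psi$ with $\hat\psi(\xi)=1$ for
$|\xi|\le1$ and $\hat\psi(\xi)=0$ for $|\xi|\ge2$. Put
\[
\psi_j(y)=2^{2j}\psi(2^jy),\quad \phi_j=\psi_j-\psi_{j-1},\quad
S_jf=\psi_j*f,\quad \Delta_jf=\phi_j*f .
\]
The symbol of $\Delta_j$ vanishes for $|\xi|\le2^{j-1}$, and that of
$S_{j-4}$ is supported in $|\xi|\le2^{j-3}$. Hence
\begin{equation}\label{support}
\Delta_jS_{j-4}f=0,\qquad \Delta_j(S_{j-4}f\,S_{j-4}g)=0 .
\end{equation}
For $s>0$ the Besov space $B^s_{p,\infty}$ is defined by the norm
\[
\|f\|_{B^s_{p,\infty}}=\|f\|_p+\sup_{j\ge0}2^{sj}\|\Delta_jf\|_p .
\]

\subsection{Preliminaries}
We use the following textbook facts; see \cite{BCD,St}, and \cite{DPV} for
the last one.
\begin{enumerate}
\item[(a)] The Riesz transforms are bounded on $L^p$. They commute with
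convolutions and derivatives, so they are also bounded on $B^s_{p,\infty}$
and on $W^{m,p}$.
\item[(b)] For $j\ge0$ we have
$\|\Delta_jf\|_{W^{m,p}}\le C_m2^{mj}\|\Delta_jf\|_p$. For $0<\beta<1$ we
have $B^{\beta+2/p}_{p,\infty}\hookrightarrow C^\beta$.
\item[(c)] For $m\ge2$ the space $W^{m,p}(\bR^2)$ is an algebra and embeds
in $C^{m-2}$.
\item[(d)] There is $c_\gamma>0$ such that, for $f\in W^{2,p}$,
\[
\Lambda^\gamma f=c_\gamma\int_{\bR^2}
\frac{2f-f(\cdot+y)-f(\cdot-y)}{|y|^{2+\gamma}}\,dy ,
\]
with absolute convergence in $L^p$. In particular
$\Lambda^\gamma:W^{m+2,p}\to W^{m,p}$ is bounded.
\end{enumerate}

The first lemma is the generalized Bernstein inequality of \cite{Wu,CMZ}. Its
proof uses an idea of Li \cite{Li}: one may change the symbol near the
origin without losing positivity of the kernel. Li does this for the
semigroup, and we do it directly in (d).

\begin{lemma}\label{dissipation}
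Let $f=\Delta_jg$ with $g\in L^p$ real valued. Then
\[
\int_{\bR^2}|f|^{p-2}f\,\Lambda^\gamma f\,dx\ge c\,2^{\gamma j}\|f\|_p^p .
\]
\end{lemma}

\begin{proof}
Let $F=|f|^{p-2}f$. By H\"older's inequality,
\[
D(y):=\int F(x)\big(2f(x)-f(x+y)-f(x-y)\big)\,dx\ge0 .
\]
Since $\psi(y)\le C|y|^{-2-\gamma}$, scaling gives
$c_\gamma|y|^{-2-\gamma}\ge c2^{\gamma j}\psi_{j-4}(y)$. The kernel
$\psi_{j-4}$ is even and has integral one, so (d) yields
\[
\int F\Lambda^\gamma f\,dx\ge c2^{\gamma j}\int D(y)\psi_{j-4}(y)\,dy
=2c\,2^{\gamma j}\int F\,(f-S_{j-4}f)\,dx .
\]
Finally, $S_{j-4}f=0$ by \eqref{support}.
\end{proof}

The second lemma concerns the commutator
\[
Q_j(v,f)=\Delta_j\dv(vf)-v\cdot\nabla\Delta_jf .
\]
A similar bound is derived in \cite{CW08} with paraproducts. We use a formula
with increments, in the manner of Constantin, E and Titi \cite{CET}.

\begin{lemma}\label{commutator}
Let $0<\beta<1$ and $v,f\in L^p\cap C^\beta$, with $\dv v=0$. Then, with
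$S=S_{j-4}$,
\[
\|Q_j(v,f)\|_p\le C2^{(1-\beta)j}
\big([f]_\beta\|v-Sv\|_p+[v]_\beta\|f-Sf\|_p\big).
\]
\end{lemma}

\begin{proof}
Write $\delta_yf(x)=f(x-y)-f(x)$. Then
\begin{equation}\label{increments}
Q_j(v,f)=\int\nabla\phi_j(y)\cdot\delta_yv\;f(\cdot-y)\,dy
=\int\nabla\phi_j(y)\cdot\delta_yv\;\delta_yf\,dy ,
\end{equation}
because $\int\nabla\phi_j(y)\cdot\delta_yv\,dy=\Delta_j\dv v=0$.
By \eqref{support} we have $Q_j(Sv,Sf)=0$, and therefore
\[
Q_j(v,f)=Q_j(v-Sv,f)+Q_j(Sv,f-Sf).
\]
Apply \eqref{increments} to each term. Bound the increments of $v-Sv$ and
$f-Sf$ in $L^p$ by twice the norms of these functions. For the other factors
use $\|\delta_yf\|_\infty\le[f]_\beta|y|^\beta$ and
$\|\delta_ySv\|_\infty\le\|\psi\|_1[v]_\beta|y|^\beta$. The lemma follows
from $\int|\nabla\phi_j(y)|\,|y|^\beta\,dy=C2^{(1-\beta)j}$.
\end{proof}

\section{Formulation of results}\label{results}

Given $r\in[2,\infty)$, let $r'=r/(r-1)\le2$ and
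\[
\beta=1-\gamma+\frac\gamma r=1-\frac\gamma{r'}\in(0,1).
\]
For a weak solution $\theta$ on $(0,T)$ we set
\[
a_j(t)=\|\Delta_j\theta(t)\|_p,\qquad
b(t)=\|\theta(t)\|_{C^\beta}+\|u(t)\|_{C^\beta},\qquad
\omega(h)=\sup_{|I|\le h}\|b\|_{L^r(I)},
\]
where $I$ ranges over subintervals of $(0,T)$. Our main estimate is the
following.

\begin{proposition}\label{gain}
Let $\theta$ be a weak solution of \eqref{qg} such that, for some $s>0$,
\begin{equation}\label{hyp}
b\in L^r(0,T),\qquad \theta\in L^2((0,T);B^s_{p,\infty}).
\end{equation}
Then for $j\ge3$ and $0\le t_0<t_0+h<T$,
\begin{equation}\label{key}
\|a_j\|_{L^2(t_0+h,T)}\le\big(e^{-c2^{\gamma j}h}+C\omega(h)\big)
\sum_{k\ge j-3}\|a_k\|_{L^2(t_0,T)} .
\end{equation}
\end{proposition}

Iterating it gives the main theorem of \cite{DP1}, which we state as in the
arXiv version of that paper.

\begin{theorem}[Dong--Pavlovi\'c]\label{main}
Let $\gamma\in(0,1]$, $p,r\in[2,\infty)$, $T\in(0,\infty)$ and
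$\alpha=\frac2p+1-\gamma+\frac\gamma r$. Every weak solution of \eqref{qg} in
$L^r((0,T);B^\alpha_{p,\infty}(\bR^2))$ belongs to
$C^\infty((0,T]\times\bR^2)$ and solves \eqref{qg} classically there.
\end{theorem}

\section{Proofs of the main estimate and of regularity}\label{proofs}

\subsection{Proof of Proposition \ref{gain}}
Write $\theta_j=\Delta_j\theta$ and $g=\sum_{k\ge j-3}a_k$. By \eqref{hyp},
$g\in L^2(0,T)$ and $u\theta\in L^1((0,T);L^p)$. Taking
$\varphi=\phi_j(x-\cdot)$ in \eqref{weak}, we see that $\theta_j$ is
absolutely continuous on $[0,T]$ with values in $L^p$, and that for almost
every $t$
\[
\partial_t\theta_j+u\cdot\nabla\theta_j+\Lambda^\gamma\theta_j
=-Q_j(u,\theta).
\]
Multiply by $|\theta_j|^{p-2}\theta_j$ and integrate in $x$. The transport
term vanishes, since $u$ is bounded and divergence free and
$|\theta_j|^p\in W^{1,1}$. With $\mu=c2^{\gamma j}$, Lemma \ref{dissipation}
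gives
\[
a_j'+\mu a_j\le\|Q_j(u,\theta)\|_p\qquad\text{a.e.}
\]
Here we divided by $a_j^{p-1}$ where $a_j>0$. On the set where $a_j=0$ we
have $a_j'=0$ almost everywhere, so the inequality holds there too.

By (a), $\|u-S_{j-4}u\|_p\le C\|\theta-S_{j-4}\theta\|_p\le Cg$. Since
$1-\beta=\gamma/r'$, Lemma \ref{commutator} now shows that
\[
a_j'+\mu a_j\le C\mu^{1/r'}b\,g .
\]
Integrating over $(t-h,t)$, where $t_0+h<t<T$, we obtain
\begin{equation}\label{duhamel}
a_j(t)\le e^{-\mu h}a_j(t-h)
+C\int_0^h\mu^{1/r'}e^{-\mu\tau}\,b(t-\tau)\,g(t-\tau)\,d\tau .
\end{equation}
The measure $d\nu=\mu e^{-\mu\tau}d\tau$ on $(0,h)$ has mass at most one. By
H\"older's inequality, and then because $r'\le2$, the integral in
\eqref{duhamel} is at most
\[
\omega(h)\Big(\int_0^hg(t-\tau)^{r'}d\nu\Big)^{1/r'}
\le\omega(h)\Big(\int_0^hg(t-\tau)^2d\nu\Big)^{1/2}.
\]
Take the $L^2(t_0+h,T)$ norm in \eqref{duhamel}. By Fubini's theorem,
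\[
\|a_j\|_{L^2(t_0+h,T)}\le e^{-\mu h}\|a_j\|_{L^2(t_0,T)}
+C\omega(h)\|g\|_{L^2(t_0,T)} ,
\]
which implies \eqref{key}. \qed

\subsection{Proof of Theorem \ref{main}}
Since $\alpha=\beta+2/p$, facts (a) and (b) give
$b(t)\le C\|\theta(t)\|_{B^\alpha_{p,\infty}}$. As $r\ge2$, condition
\eqref{hyp} holds with $s=\alpha$. As $r<\infty$, absolute continuity of the
integral gives $\omega(h)\to0$ when $h\to0$.

\subsubsection{Regularity in space}
Fix $\delta\in(0,T)$ and define, for $n\ge0$,
\[
t_n=\frac{n\delta}{n+1},\qquad
Y_n=\sup_{j\ge3n}2^{sj}\|a_j\|_{L^2(t_n,T)} .
\]
By \eqref{hyp}, $Y_0<\infty$. For $n\ge1$ and $j\ge3n$, apply \eqref{key} with
initial time $t_{n-1}$ and $h=h_n:=t_n-t_{n-1}=\delta/(n(n+1))$. The sum in
\eqref{key} is at most $\sum_{k\ge j-3}2^{-sk}Y_{n-1}=C2^{-sj}Y_{n-1}$.
Therefore
\[
Y_n\le\varepsilon_nY_{n-1},\qquad
\varepsilon_n=C\big(e^{-c8^{\gamma n}h_n}+\omega(h_n)\big)\longrightarrow0 .
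\]
It follows that $Y_n=O(8^{-Mn})$ for every $M$. Taking
$n=\lfloor j/3\rfloor$ and recalling that $t_n<\delta$, we get
$\|a_j\|_{L^2(\delta,T)}=O(2^{-Mj})$ for every $M$. Since
$\theta=S_{-1}\theta+\sum_{j\ge0}\Delta_j\theta$ and $S_{-1}$ maps $L^p$
into $W^{m,p}$, fact (b) gives
\begin{equation}\label{space}
\theta\in L^2((\delta,T);W^{m,p})\qquad\text{for every }m .
\end{equation}

\subsubsection{Regularity in time}
Let $N(f)=-\dv(f\,\mathcal R^\perp f)-\Lambda^\gamma f$. By (a), (c) and (d),
$N$ is the sum of a bounded quadratic map and a bounded linear map from
$W^{m+2,p}$ to $W^{m,p}$. So \eqref{space} implies
$N(\theta)\in L^1((\delta,T);W^{m,p})$, and \eqref{weak} becomes
\[
\theta(t)-\theta(t')=\int_{t'}^{t}N(\theta(\tau))\,d\tau,
\qquad \delta\le t'<t\le T .
\]
Hence $\theta\in C([\delta,T];W^{m,p})$ for every $m$. If
$\theta\in C^k([\delta,T];W^{m,p})$ for every $m$, then the same is true of
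$\theta_t=N(\theta)$. By induction,
$\theta\in C^\infty([\delta,T];W^{m,p})$ for every $m$, and by (a) so is $u$.
By (c), both functions are smooth on $[\delta,T]\times\bR^2$ and \eqref{qg}
holds pointwise. Since $\delta$ was arbitrary, the proof is complete. \qed

\begin{remark}
The hypothesis of Theorem \ref{main} was used only through \eqref{hyp}, in
which any $s>0$ is allowed. For $1<r<2$ the proof also applies if $L^2$ in
time is replaced by $L^{r'}$ in \eqref{hyp}, \eqref{key} and $Y_n$.

A solution in the energy class $L^\infty_tL^2\cap L^2_tH^{\gamma/2}$ lies in
$L^q_tB^{\gamma/q}_{2,\infty}$ for all $2\le q<\infty$, and satisfies
$\|u\|_{C^\beta}\le C(\|\theta\|_{C^\beta}+\|\theta\|_2)$. Taking $p=2$, we
see that such a solution is smooth if it lies in
$L^r_tC^{1-\gamma+\gamma/r}$ for some $1<r<\infty$. This is the type of
criterion proved in \cite{DP2}. The endpoint $r=1$, which is included when
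the criterion is quoted in \cite{Dai,XHLW}, is outside Theorem \ref{main} and
is not treated here.
\end{remark}

\end{document}
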